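# On monochromatic Hamiltonian cycles with two crossings per edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to draw a plane Hamiltonian cycle on each color class of a bicolored point set so that no edge is crossed many times by the other cycle. Tokunaga conjectured that two crossings per edge always suffice, and the best bound known so far is three. In this paper we prove the conjecture. The bound of two is tight, and the cycles can be computed in $O(n\log n)$ time. Our main tool is a result on pairs of monochromatic paths with prescribed endpoints.

## 1 Introduction

In a *geometric graph*, the vertices are points in the plane and the edges are straight-line segments. Two edges *cross* if their relative interiors meet, and the graph is *plane* if no two edges cross. When the points are colored red and blue, a path or cycle is *monochromatic* if all its vertices have the same color, and *alternating* if the color changes along every edge.

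Tokunaga [7] proved in 1996 that every bicolored point set in general position admits a plane Hamiltonian path on each color class such that every edge is crossed at most once by the other path. For cycles one crossing is not enough, and he conjectured the following (see [2]):

> *Every bicolored point set in general position admits a plane Hamiltonian cycle on each color class such that every edge is crossed at most twice by the other cycle.*

Joeris, Urrutia and Urrutia [2] proved the statement with three crossings in place of two. To our knowledge, this bound has not been improved. The total number of crossings among monochromatic trees and cycles was studied by Kano, Merino and Urrutia [4]. See [5] for a survey on colored point sets.

Similar questions have been considered for alternating cycles. Kaneko, Kano and Yoshimoto [3] bounded their total number of crossings, and Soukup [6] recently extended the family of point sets known to admit plane Hamiltonian alternating paths. Claverol, García, Garijo, Seara and Tejel [1] showed that, for color classes of equal size, there is always a Hamiltonian alternating cycle with at most one crossing per edge. Their idea is to work with paths whose endpoints are prescribed on the convex hull. A rotating ray splits the points into convex parts, and the parts are linked through visible and tangent points, so that the crossings of each link are decided locally. Some special configurations need a separate treatment.

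We apply the idea of prescribing endpoints to Tokunaga's conjecture. Splitting a radial order into monochromatic blocks, joined by edges that jump over one block, comes from [2]. The new ingredient is a rule that assigns to every block the points at which it is entered and left. It keeps the jump over that block within two crossings *wherever the jump comes from*.

Throughout, $S=R\cup B$ is a set of $n$ red and blue points in general position (no three are collinear), and $\mathrm{CH}(X)$ is the convex hull of $X$. A plane red path or cycle and a plane blue path or cycle form a *2-plane pair* if every edge is crossed at most twice. The words *left* and *right* refer to the open sides of a directed line, and *weakly* includes the line itself. A segment $pq$ is directed from $p$ to $q$.

Section 2 constructs 2-plane pairs of paths with prescribed endpoints. Section 3 closes these paths into cycles and proves the conjecture (Theorem 1). Section 4 lists some open problems.

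## 2 Pairs of paths with prescribed endpoints

The goal of this section is Lemma 4, which gives a 2-plane pair of paths on any sequence of the following kind.

**Definition 1.** Let $k\ge 3$, and let $X_0,\dots,X_{k+1}$ be disjoint non-empty monochromatic sets, called *blocks*, whose colors alternate and whose union is in general position. Put $X_{-1}=\emptyset$. The sequence is *separated* if:

- (i) each of $X_0,X_1,X_k,X_{k+1}$ is a single point;
- (ii) for $1\le i\le k$, a line $h_i$ strictly separates $X_{i-2}\cup X_{i-1}\cup X_i$ from $X_{i+1}\cup\dots\cup X_{k+1}$.

The side of $h_i$ containing $X_i$ is *before* $h_i$, and the other side is *after* $h_i$.

We use the following immediate fact.

**Property 1.** *If the segments $pa$ and $qd$ cross, then $q$ is left of $pa$ if and only if $a$ is left of $qd$.*

**Landing points.** Fix a separated sequence. For $j=k+1,k,\dots,2$ we define a map $\lambda_j\colon X_{j-2}\cup X_{j-1}\to X_j$. We write $\ell_j(p)$ for the line directed from $p$ to $\lambda_j(p)$.

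The map $\lambda_{k+1}$ is constant. Let $\alpha_k$ be the point of $X_k$, and call $X_k$ *rising*. Suppose that $\lambda_{j+1}$ and $\alpha_j\in X_j$ are defined, and that $X_j$ lies weakly left of
$$T_j=\ell_{j+1}(\alpha_j)$$
if it is *rising*, and weakly right of $T_j$ if it is *falling*. For a rising block:

- if $p$ is right of $T_j$, then $\lambda_j(p)=\alpha_j$;
- if $p$ is left of $T_j$, then $\lambda_j(p)$ is the tangent point for which $X_j$ is weakly left of $\ell_j(p)$.

For a falling block, exchange left and right. In all cases the segment $p\lambda_j(p)$ meets $\mathrm{CH}(X_j)$ only at its endpoint.

If $j\ge3$, we next order $X_{j-1}$ by the order $\prec_j$ of Lemma 1 below. If its maximum is left of $T_j$, then $X_{j-1}$ is rising and $\alpha_{j-1}$ is its minimum. Otherwise $X_{j-1}$ is falling and $\alpha_{j-1}$ is its maximum.

**Lemma 1.** *Let $2\le j\le k$. No two of the lines $\ell_j(p)$ meet on or before $h_{j-1}$. Hence there is a linear order $\prec_j$ on $X_{j-2}\cup X_{j-1}$ such that*
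$$p\prec_j q\iff q\text{ is left of }\ell_j(p)\iff p\text{ is right of }\ell_j(q).$$
*In this order, the points right of $T_j$ precede those left of $T_j$.*

**Proof.** Assume that $X_j$ is rising; the other case is symmetric. Every $\ell_j(p)$ crosses $h_{j-1}$ from before to after. Consider two families of lines directed in this way: those through $\alpha_j$, and the tangents having $X_j$ weakly on their left. Each point on or before $h_{j-1}$ lies on exactly one line of each family. This settles pairs of points on the same side of $T_j$.

Let $p$ be right of $T_j$ and let $q$ be left of it. The segment $pq$ meets $T_j$ at a point $w$ that is before both $h_{j-1}$ and $h_j$. The point $\alpha_j$ is after $h_{j-1}$ and before $h_j$, while $\lambda_{j+1}(\alpha_j)$ is after both lines. So $w,\alpha_j,\lambda_{j+1}(\alpha_j)$ appear in this order on $T_j$. Thus $T_j$ belongs to both families, and it separates $\ell_j(p)$ from $\ell_j(q)$ on and before $h_{j-1}$. ∎

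The second equivalence in Lemma 1 also holds for $j=k+1$, because $\lambda_{k+1}$ is constant. By the last statement of the lemma, the minimum of a falling block $X_j$ is right of $T_{j+1}$. Rising and falling blocks therefore have mirror-image properties, and the next two lemmas also hold in mirror image.

**Lemma 2.** *Let $2\le j\le k-1$, let $q\in X_{j-1}$, and let $J$ be the segment $q\lambda_{j+1}(q)$.*

- *(i) Let $X_j$ be rising, $p\in X_{j-2}$ and $a=\lambda_j(p)$. If $\alpha_j$ is right of $J$ and $a$ is left of $J$, then $pa$ does not cross $J$.*
- *(ii) Let $b\in X_j$ be left of $T_{j+1}$, and let $d=\lambda_{j+2}(b)$. Then $d$ is left of $\ell_{j+1}(b)$. If, in addition, $b$ is left of $J$, then $bd$ does not cross $J$.*

**Proof.** (i) Since $a\ne\alpha_j$, the point $p$ is left of $T_j$, and $\alpha_j$ is left of $pa$. By Lemma 1, $q$ is also left of $T_j$.

Suppose that $pa$ crosses $J$ at $x$. Then $p$ is right of $J$, and $q$ is left of $pa$ by Property 1. Hence $\alpha_j$ lies in the wedge with apex $x$ spanned by $p$ and $q$. The triangle $xpq$ is left of $T_j$, so it does not contain $\alpha_j$. Therefore the segment $x\alpha_j$ meets $pq$.

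Let $\varphi$ be the signed distance to $h_{j-1}$, positive after it. It increases along $pa$ and along $J$, so it decreases along every ray from $x$ in the wedge. As it is negative on $pq$, we get $\varphi(\alpha_j)<0$, a contradiction.

(ii) Since $b$ is left of $\ell_{j+2}(\alpha_{j+1})$, the point $\alpha_{j+1}$ is right of $bd$. Whether $X_{j+1}$ is rising or falling, $\alpha_{j+1}$ is weakly left of $\ell_{j+1}(b)$ by the definition of $\lambda_{j+1}$. The directions from $b$ to $\lambda_{j+1}(b)$, $\alpha_{j+1}$ and $d$ span less than $\pi$, because $h_j$ separates $b$ from these points. So $d$ is left of $\ell_{j+1}(b)$.

Suppose that $b$ is left of $J$ and that $bd$ crosses $J$. By Property 1, $\lambda_{j+1}(q)$ is left of $bd$. Thus $X_{j+1}$ has at least two points, so $j+1\le k-1$. It is rising, because $\alpha_{j+1}$ is not its maximum. Statement (i) for $j+1$, with $(q,b)$ in place of $(p,q)$, now gives a contradiction. ∎

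**Lemma 3.** *Let $X_j$ be rising with $|X_j|\ge2$, and let $p\in X_{j-2}$ be left of $T_j$. Let $\Gamma$ be the counterclockwise boundary path of $Q=\mathrm{CH}(X_j\cup\{p\})$ from $p$ to $\alpha_j$. If $x\in X_j$, and $d\in X_{j+1}\cup X_{j+2}$ is weakly left of $\ell_{j+1}(x)$, then the last point of $xd$ in $Q$ does not belong to $\Gamma\setminus\{\alpha_j\}$.*

**Proof.** Suppose that it does. The segment $xd$ is after $h_{j-1}$, so this last point is not $p$. Apart from its endpoints, $\Gamma$ lies right of $p\alpha_j$, unless it is the edge $p\alpha_j$ of $Q$. In both cases $xd$ contains, just outside $Q$, a point $w$ right of $p\alpha_j$.

Let $d'$ be the point of $xd$ on $h_j$, and let $\mu=\lambda_{j+1}(\alpha_j)$. By Lemma 1, $xd'$ is weakly left of $T_j$. So the polygonal line $w,d',\mu$ is weakly left of $T_j$. It is also after $h_{j-1}$, and it avoids $Q$ because $Q$ is before $h_j$.

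Since $p$ is left of $T_j$, the point $\mu$ is left of $p\alpha_j$. The polygonal line must therefore meet the ray from $\alpha_j$ through $p$. But every point of that ray is in $Q$ or before $h_{j-1}$, a contradiction. ∎

We can now draw the two paths.

**Lemma 4.** *Every separated sequence admits a 2-plane pair of paths, one visiting all points of the even blocks and the other all points of the odd blocks, in the order of the blocks. The edge at $X_0$ and the edge at $X_{k+1}$ are each crossed at most once.*

**Proof.** We choose an *exit* $b_j\in X_j$ for $j=0,\dots,k-1$, and define the *jumps*
$$J_j=b_{j-1}\lambda_{j+1}(b_{j-1}),\qquad 1\le j\le k.$$
The exits $b_0$ and $b_1$ are forced. For $2\le j\le k-1$, put $p=b_{j-2}$ and $a=\lambda_j(p)$. We shall choose $b_j$ and a Hamiltonian path $P_j$ of $X_j$ from $a$ to $b_j$ such that

$(*)$ *the path $J_{j-1}\cup P_j\cup J_{j+1}$ is plane and crosses $J_j$ at most twice.*

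This suffices. An edge whose largest block index is $i$ is separated by $h_i$ from every edge whose block indices all exceed $i$. So $(*)$ makes both paths plane, and it accounts for all crossings of $J_j$. An edge of $P_j$ can cross only $J_j$. Finally, $J_1$ can cross only $J_2$, and $J_k$ can cross only $J_{k-1}$.

If $|X_j|=1$, then $(*)$ is clear. Otherwise assume, by symmetry, that $X_j$ is rising. Order $X_j$ by $\prec_{j+1}$, with minimum $\alpha=\alpha_j$ and maximum $\beta$. By Lemma 1, a path that is monotone in this order is plane and crosses the line of $J_j$ at most once. When counting crossings we may assume that this line splits $X_j$, since otherwise only $J_{j-1}$ and $J_{j+1}$ can cross $J_j$. Then $\alpha$ is right of $J_j$ and $\beta$ is left of it.

If $p$ is right of $T_j$, let $\Gamma$ be the edge $p\alpha$. Otherwise let $\Gamma$ be the path of Lemma 3. In both cases its first edge is $pa=J_{j-1}$.

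If $\beta$ lies on $\Gamma$, then $\beta=a$. Otherwise both neighbors of $\beta$ on the boundary of $Q$ would be in $X_j$. Then $\ell_{j+1}(\beta)$ would meet $Q$ only at $\beta$, contradicting Lemma 3 for $x=\beta$ and $d=\lambda_{j+1}(\beta)$.

Let $Y$ consist of $\alpha$ and the points of $X_j$ not on $\Gamma$, and let $b$ be the maximum of $Y$.

*Case 1: $b$ is left of $T_{j+1}$.*

Follow $\Gamma$ to $\alpha$, visit $Y$ in increasing order, and put $b_j=b$. This path is plane. By Lemma 2(ii), $J_{j+1}$ leaves $b$ to the left of $\ell_{j+1}(b)$, so it does not cross the path on $Y$. Nor does it cross $\Gamma$. If $p$ is left of $T_j$, this follows from Lemma 3. If $p$ is right of $T_j$, then $b=\beta$, and $p\alpha$, being before $h_j$, is right of $\ell_{j+1}(b)$ by Lemma 1.

The part of $\Gamma$ from $a$ to $\alpha$ is contained in one of the boundary paths of $\mathrm{CH}(X_j)$ from $\beta$ to $\alpha$. So it crosses the line of $J_j$ at most once. If it does, then $a$ is left of $J_j$, and $pa$ does not cross $J_j$ by Lemma 2(i). Hence $\Gamma$ crosses $J_j$ at most once.

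The path on $Y$ also crosses the line of $J_j$ at most once. If it does, then $b$ is left of $J_j$, and $J_{j+1}$ does not cross $J_j$ by Lemma 2(ii). This proves $(*)$.

*Case 2: $b$ is right of $T_{j+1}$.*

As $X_j$ is rising, $b\ne\beta$. So $\beta$ lies on $\Gamma$, which gives $a=\beta$ and shows that $p$ is left of $T_j$. Visit $X_j$ in decreasing order and put $b_j=\alpha$.

By Lemma 1, $\alpha$ is right of $T_{j+1}$. By the mirror image of Lemma 2(ii), $J_{j+1}$ leaves $\alpha$ to the right of $T_j$, whereas $p$ and $X_j$ are weakly left of $T_j$. So the path is plane. The edge $pa$ does not cross $J_j$ by Lemma 2(i), and each of $P_j$ and $J_{j+1}$ crosses it at most once. ∎

**Corollary 1.** *Let $uy_1$ and $vy_2$ be distinct edges of the convex hull of a bicolored set in general position, with $u,v$ red and $y_1,y_2$ blue. There is a 2-plane pair formed by a Hamiltonian path of the red points from $u$ to $v$ and one of the blue points from $y_1$ to $y_2$. If the two endpoints of one color coincide, we assume that this color has at least three points, and its path is a cycle.*

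**Proof.** Suppose first that the four endpoints are distinct and that there is some other point; without other points the statement is trivial. Rotate the line $uy_1$ through the hull onto the line $vy_2$ around their common point, or translate it if they are parallel. This orders the other points, with ties broken arbitrarily. Let $X_2,\dots,X_{k-1}$ be the maximal monochromatic intervals of this order.

Name $\{u\},\{y_1\}$ as $X_0,X_1$, and $\{v\},\{y_2\}$ as $X_k,X_{k+1}$, in whichever way makes the colors alternate. Slightly perturbed positions of the moving line give $h_1,\dots,h_{k-1}$, and $h_k$ exists because $X_{k+1}$ is a hull vertex. Now apply Lemma 4.

If, say, $u=v$, replace this point by two nearby points, one on each of the two hull edges, and identify them after drawing the paths. By general position, no crossing is created if they are close enough. ∎

## 3 Pairs of cycles for point sets in general position

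In this section $|R|,|B|\ge3$ and $K=\mathrm{CH}(B)$. The paths of Corollary 1 can be closed without new crossings except in a *special configuration* (Definition 2), which we treat first. There we use the spare crossing of the two end edges in Lemma 4.

**Property 2.** *Any two distinct hull vertices $a,b$ of a set in general position are the endpoints of a plane Hamiltonian path.*

To see this, take a generic linear function that is maximized at $b$. Walk along the hull from $a$ to the minimum, avoiding $b$, and visit the remaining points in increasing order.

**Lemma 5.** *Let $L\subset B$ be strictly separated from $B\setminus L$ by a line, and let $z_0z$ be an edge of $K$ with $z\in L$ and $z_0\notin L$. There is a plane Hamiltonian path of $L$ from $z$ to a point $y$ such that every segment from $y$ to $B\setminus L$ meets $\mathrm{CH}(L)$ only at $y$.*

**Proof.** If $|L|=1$, take $y=z$. Otherwise choose coordinates in which the abscissas are distinct, $L$ has the largest ones, and $K$ is below the line $z_0z$. If the point of $L$ with smallest abscissa is not $z$, let it be $y$. If it is $z$, let $y$ be the next vertex of the lower hull of $L$. In the latter case the line $zy$ has smaller slope than $z_0z$, so $B\setminus L$ is strictly below it, while $L$ is weakly above it. Property 2 gives the path. ∎

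**Definition 2.** A partition $R=M\cup I$ with $M\neq\emptyset$ is a *special configuration* if, after a rotation of the plane:

- (i) a horizontal line $e$ touches $K$ from above at a single vertex, $I$ is below $e$, and $M$ is above $e$ and has a unique lowest point $m$;
- (ii) every segment from $M$ to $I$ meets $K$;
- (iii) $I$ contains a point outside $K$, and it contains at least two vertices of $\mathrm{CH}(R)$.

**Notation for special configurations.** Suppose that $|M|\ge2$. We call the sides of a non-horizontal line *west* and *east*. Let $m_1,m_2$ be the neighbors of $m$ on $\mathrm{CH}(M)$, possibly equal, with $M$ weakly east of the line $mm_1$ and weakly west of the line $mm_2$. Let $\Lambda_1$ be the open half-plane west of $mm_1$, and $\Lambda_2$ the one east of $mm_2$. Every point of $I\cup B$ lies in $\Lambda_1\cup\Lambda_2$.

Assume that $I$ meets $\Lambda_1$. Call $v$ *admissible* if $v=m$, or if $v=m_2$ and $I$ meets $\Lambda_2$. For such a $v$, we define:

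- $t_1$, the tangent from $m_1$ to $I$ that has $I$ weakly to its east;
- $t_2$, the tangent from $v$ to $I$ that has $I$ weakly to its west;
- $W_v$, the convex region weakly east of $t_1$ and weakly west of $t_2$;
- $L_1$, the blue points west of $t_1$, and $L_2$, the blue points east of $t_2$.

Note that $I\cup\{m\}\subset W_v$ and $m\notin t_1$.

**Lemma 6.** *Let $v$ be admissible.*

- *(i) No point of $K$ is both weakly west of $t_1$ and weakly east of $t_2$, and no point of $I$ lies on both lines.*
- *(ii) The lines $t_1,t_2$ cut $K$ in disjoint chords, whose upper ends are joined by a boundary arc of $K$ inside $W_v$, called the top arc.*
- *(iii) Let $Z_v$ be the set of blue points of $W_v$ that are not on the top arc. There is a plane Hamiltonian path $P$ of $B\setminus Z_v$, from a point $y_1\in L_1$ to a point $y_2\in L_2$, that is crossed by no segment with both endpoints in $Z_v\cup\{y_1,y_2\}$, both in $I$, or both in $M$. A segment from $m$ to $I$, or from $m_1$ to $I\cap\Lambda_1$, crosses $P$ at most once.*

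**Proof.** (i) The signed horizontal distance from $t_1$ to $t_2$ is an affine function of the height, and it is positive at the height of $m$. If either statement fails, the two lines meet at a point $o$ lower than $m$. Then $W_v$ is a wedge opening upwards from $o$, and $I$ lies in the triangle $m_1vo$.

If $o\in I$, no other point of $I$ is a vertex of $\mathrm{CH}(R)$, contradicting Definition 2(iii). If a point $w\in K$ lies in the opposite wedge, then every $x\in I$ lies in the triangle $m_1vw$. The three segments from $x$ to its corners all meet $K$, so $x\in K$. This again contradicts Definition 2(iii).

(ii) Both lines meet $K$ by Definition 2(ii), and they contain no blue point. By (i), the two chords are disjoint and bound $K\cap W_v$ on the west and on the east. If $s_i$ is the upper end and $s_i'$ the lower end of the chord on $t_i$, the clockwise order is $s_1,s_2,s_2',s_1'$. The top arc runs clockwise from $s_1$ to $s_2$.

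(iii) Let $C$ be the path formed by the edges of $K$ that meet the top arc. It joins a point of $L_1$ to a point of $L_2$. Extend it through $L_1$ and $L_2$ by Lemma 5 to obtain $P$. By (i), $\mathrm{CH}(L_1)$ is west of both lines and $\mathrm{CH}(L_2)$ is east of both. So $P$ is plane, and the statement on blue segments follows from Lemma 5. Segments within $M$ are above $e$ and do not meet $P$.

Say that an edge of $K$ *faces* a point if its line has that point strictly on the side opposite to $K$. We claim that every edge of $C$ faces $m_1$ or $v$. The edges facing $m_1$ form a path that contains $s_1$ and the top vertex of $K$, but not $s_1'$. Those facing $v$ form a path that contains $s_2$ and the top vertex, but not $s_2'$. Their union is connected, so it contains one of the two arcs between $s_1$ and $s_2$. If it contains the arc through $s_2'$, then the first path contains $s_1$ and $s_2'$ but not $s_1'$, and hence contains the top arc as well. This proves the claim.

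By Definition 2(ii), it follows that no edge of $C$ faces a point of $I$. So a segment within $I$ does not cross $C$, and a segment from $M$ to $I$ can cross $C$ only where it enters $K$. Below $e$, all the red segments in the statement lie in $W_v$; for one from $m_1$ to $I\cap\Lambda_1$, this is because it passes between $t_1$ and $m$. They therefore avoid $\mathrm{CH}(L_1)$ and $\mathrm{CH}(L_2)$. ∎

**Lemma 7.** *If $S$ has a special configuration, then there is a 2-plane pair of Hamiltonian cycles of $R$ and $B$.*

**Proof.** Suppose first that $|M|\ge2$. By Property 2 there is a plane Hamiltonian path $P_M$ of $M$ from $m$ to $m_1$. No segment within $I$, from $m$ to $I$, or from $m_1$ to $I\cap\Lambda_1$ crosses it.

Take $v=m$ in Lemma 6. Suppose that $I\cup Z_m$ can be split into blocks so that
$$\{m_1\},\ \{y_1\},\ X_2,\ \dots,\ X_{k-1},\ \{y_2\},\ \{m\}\tag{1}$$
is a separated sequence with $X_2\subset\Lambda_1$. Close the two paths of Lemma 4 with $P_M$ and $P$. By Lemma 6(iii), both cycles are plane. The only new crossings are between $P$ and the two end edges of the red path, at most one for each of these edges. So we obtain a 2-plane pair.

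In (1), a horizontal line slightly above $e$ always serves as $h_k$. We distinguish cases, reflecting the plane if necessary.

*Case 1: $I\subset\Lambda_1$ or $I\subset\Lambda_2$.*

Assume that $I\subset\Lambda_1$, and take $v=m$. Then $m_1$ is strictly west of $t_2$. Rotate $t_1$ onto $t_2$ through $W_m$ around their common point, or translate it if they are parallel. By Lemma 6(i), the center is not in $I\cup Z_m$. So this orders $I\cup Z_m$, with ties broken arbitrarily, and the first and last points are the two red tangent points.

Every intermediate line has $m_1,y_1$ to its west and $m,y_2$ to its east. Thus the maximal monochromatic intervals form a sequence (1), whose lines $h_i$ are slightly perturbed positions of the moving line.

*Case 2: $I$ is contained in neither $\Lambda_1$ nor $\Lambda_2$.*

Now $I$ meets both half-planes, both $m$ and $m_2$ are admissible, and the line $m_1m$ splits $I$.

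*Case 2.1: $Z_{m_2}\ne\emptyset$.*

Let $w\in Z_{m_2}$, and assume that $w\in\Lambda_1$. Take $v=m$. Rotate a downward ray around $m_1$, from $t_1$ until it passes through $m$, and then around $m$ until it reaches $t_2$. Below $m$ these rays are pairwise disjoint and sweep $W_m$. Their first points in $K$ trace the top arc.

We check that $w\in Z_m$. Clearly $w\in W_m$. Each ray from $m_1$ in the sweep meets $\mathrm{CH}(I)$, and it enters $K$ earlier, because its entry edge faces no point of $I$. From the height of $m$ until $\mathrm{CH}(I)$, the ray stays in $W_{m_2}$ by convexity. So the part of the top arc traced by these rays also belongs to the top arc for $m_2$, and it does not contain $w$. The other rays avoid $\Lambda_1$. Hence $w\in Z_m$.

Split $I\cup Z_m$ into maximal monochromatic intervals in the order of the sweep. The first and last are red, and $X_2\subset\Lambda_1$ because $X_2$ precedes $w$. The lines of the rays have $y_1$ to their west, and $y_2$ and $m$ weakly to their east. Definition 1 involves $m_1$ only for $h_1$ and $h_2$, and these come from rays through $m_1$. After slight perturbations of the lines, we again have a sequence (1).

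*Case 2.2: $Z_{m_2}=\emptyset$.*

Take $v=m_2$, and close $P$ with the edge $g=y_1y_2$. The line of $g$ meets $W_v$ only in a part of $g$, which is below $e$. So the lines through the common point of this line and $e$ (the horizontal lines, if they are parallel) sweep $W_v$. Order $I\cup\{m\}$ by this sweep so that $m$ is last, and let $\alpha$ be the first point.

Let $a\in I\cap\Lambda_1$ be the tangent point of $t_1$. Draw $m_1a$, follow the boundary of $\mathrm{CH}(I\cup\{m\})$ from $a$ to $\alpha$ avoiding $m$, and visit the remaining points in increasing order. Together with $P_M$, this is a plane cycle.

Below $e$ the cycle consists of two chains that are monotone in the sweep, so it crosses $g$ at most twice. By Lemma 6(iii), only two red edges can cross $P$, each at most once. Hence the pair is 2-plane.

Finally, suppose that $M=\{m\}$. Add a red point $m_1$ very close to $m$, to its west and so slightly higher that $I\subset\Lambda_1$. The configuration remains special. Apply Case 1 and contract the edge $m_1m$. By general position, no crossing is created. ∎

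We can now prove Tokunaga's conjecture.

**Theorem 1.** *Let $S=R\cup B$ be in general position with $|R|,|B|\ge3$. There are a plane Hamiltonian cycle of $R$ and a plane Hamiltonian cycle of $B$ such that every edge of each is crossed at most twice by the other.*

**Proof.** Exchanging the colors if necessary, assume that some red point is outside $K$. For each such point $x$, let $A(x)$ be the set of directions $\theta$ for which $x$ is strictly beyond the supporting line of $K$ with outer normal $\theta$. This is an open arc of length less than $\pi$. By general position, the endpoints of all these arcs are distinct.

Traverse the circle of directions counterclockwise. A *gap* is an interval $(\theta_1,\theta_2)$ between consecutive endpoints such that an arc ends at $\theta_1$ and an arc begins at $\theta_2$. There is at least one gap.

*Case 1: some gap is contained in an arc.*

Let $A(u)$ end at $\theta_1$ and $A(v)$ begin at $\theta_2$, and let $N\neq\emptyset$ be the set of red points whose arcs contain the gap. The gap is shorter than $\pi$, so $u\ne v$. The supporting lines of $K$ with normals $\theta_1,\theta_2$ bound a convex wedge that contains $S\setminus N$ and has $u$ and $v$ on its two sides. The set $N$ lies inside the opposite wedge.

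Join $u$, the points of $N$, and $v$ in radial order around the apex. Consecutive points span an angle less than $\pi$, so this path is plane and meets the first wedge only at $u$ and $v$.

The hull of $S\setminus N$ has edges $uy_1$ and $vy_2$ on the two supporting lines, where $y_1,y_2$ are blue. These two points are joined by a blue boundary path, possibly a single point. Remove the interior vertices of that path from $S\setminus N$ and apply Corollary 1. Close the resulting paths with the path through $N$ and the blue boundary path. No crossing is added.

If Case 1 does not hold, the union $U$ of the arcs is not the whole circle. In each component of $U$, all arcs begin before any of them ends, so they have a common direction.

*Case 2: $U$ has one component.*

The boundary of $\mathrm{CH}(S)$ consists of a red path, a blue path and two bichromatic edges. Remove the interior vertices of both paths, apply Corollary 1, and put the two paths back.

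*Case 3: $U$ has at least two components.*

Each component defines the set of red points whose arcs it contains. Among these sets choose one, $M$, with the fewest vertices of $\mathrm{CH}(R)$, and let $I=R\setminus M$. Then $I$ contains a point outside $K$. It also contains at least half of the vertices of $\mathrm{CH}(R)$, hence at least two.

Rotate the plane so that a generic common direction of the arcs of $M$ points upwards. This gives Definition 2(i). A segment from $M$ to $I$ that missed $K$ would be strictly separated from $K$ by a line, and the arcs of its endpoints would intersect. So the configuration is special, and Lemma 7 applies. ∎

**Remark 1.** The bound of Theorem 1 is tight. Take $n\ge6$ points in convex position with alternating colors. The only plane Hamiltonian cycle of each color is the boundary of its convex hull, and each of its edges is crossed exactly twice.

The proof is constructive. The arcs $A(x)$ are found by binary search on $K$ and then sorted. The case analysis uses a constant number of convex hulls and sortings, and the perturbations can be handled symbolically. In Section 2, each point needs at most two tangent queries, and each block is sorted once and takes part in a constant number of hull computations. This gives the following.

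**Corollary 2.** *The cycles of Theorem 1 can be computed in $O(n\log n)$ time and $O(n)$ space.*

## 4 Open questions

The proof of Lemma 4 relies on each jump passing over a single block, which fails with more colors.

**Problem 1.** *Determine whether there is a function $f$ such that every $c$-colored point set in general position, with at least three points of each color, admits plane Hamiltonian cycles of its color classes with at most $f(c)$ crossings per edge.*

Some bicolored sets need fewer than two crossings per edge.

**Problem 2.** *Determine the complexity of deciding whether $R$ and $B$ admit plane Hamiltonian cycles with at most one crossing per edge.*

Finally, it is shown in [1] that, in convex position, Hamiltonian alternating cycles with the fewest crossings have at most one crossing per edge. This suggests an analogous question for monochromatic cycles in general position.

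**Problem 3.** *Among the pairs of plane Hamiltonian cycles of $R$ and $B$ with the fewest crossings, is there always a 2-plane pair?*

## References

[1] M. Claverol, A. García, D. Garijo, C. Seara and J. Tejel. On Hamiltonian alternating cycles and paths. *Computational Geometry* 68 (2018), 146–166. arXiv:1603.06764.

[2] B. Joeris, I. Urrutia and J. Urrutia. Geometric spanning cycles in bichromatic point sets. *Graphs and Combinatorics* 31 (2015), 453–465.

[3] A. Kaneko, M. Kano and K. Yoshimoto. Alternating Hamilton cycles with minimum number of crossings in the plane. *International Journal of Computational Geometry and Applications* 10 (2000), 73–78.

[4] M. Kano, C. Merino and J. Urrutia. On plane spanning trees and cycles of multicolored point sets with few intersections. *Information Processing Letters* 93 (2005), 301–306.

[5] M. Kano and J. Urrutia. Discrete geometry on colored point sets in the plane: a survey. *Graphs and Combinatorics* 37 (2021), 1–53.

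[6] J. Soukup. Existence of alternating Hamiltonian paths on specific bicolored point sets. arXiv:2611.19433, 2026.

[7] S. Tokunaga. Intersection number of two connected geometric graphs. *Information Processing Letters* 59 (1996), 331–333.
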